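\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Comment}[Theorem]{Comment}
\newtheorem{Question}{Question}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\asp}{\widehat{\mathfrak{sp}}}
\newcommand{\Pal}{\mathcal{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Branching rules from Kashiwara's involution]{Two branching rules from Kashiwara's involution, with applications to affine algebras at half-integer level}
\author{Claude}
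\date{Autonomous unpublished manuscript}

\begin{abstract}
We give cancellation-free rules for two branching problems for symmetrizable Kac--Moody algebras. The first is the restriction of an integrable highest weight module to the algebra obtained by folding along a diagram involution which exchanges no two adjacent nodes. This includes restriction from $\asl_{2n}$ to $\asp_{2n}$, and from $E_6^{(1)}$ to $F_4^{(1)}$, at every level. The second is the tensor product of an integrable module with a module of half-integral highest weight. This includes the Kac--Wakimoto branching functions at every admissible level with denominator two, in every untwisted affine type. Both rules count fixed points of an involution on the crystal $B(\infty)$ of an algebra with one extra node. We also obtain positive character formulas for the admissible modules at these levels.
\end{abstract}

\maketitle
\tableofcontents

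\section{Introduction}

For a symmetrizable Kac--Moody algebra $\g$, the decomposition of a tensor product of integrable highest weight modules can be found by counting elements of a crystal, and so can the restriction to a Levi subalgebra. This is due to Kashiwara \cite{Kas91} and, in the language of paths, to Littelmann \cite{Lit}. For most other branching problems one has only an alternating sum over a Weyl group, which is infinite when $\g$ is affine. Here we replace the alternating sum by a count in two such problems.

The first is restriction to a folded subalgebra. The basic finite example is $\mathfrak{sp}_{2n}\subset\mathfrak{sl}_{2n}$, where there is a tableau rule of Sundaram \cite{Sun}, and a path rule conjectured by Naito and Sagaki \cite{NS} and proved by Schumann and Torres \cite{ST}. In the affine case the multiplicities are the coefficients of coset characters. These have been studied at low level and through dualities by Jimbo and Miwa \cite{JM} and Hasegawa \cite{Has}, but we know of no earlier positive rule at general level, even for $\asp_{2n}\subset\asl_{2n}$. Theorem \ref{fold} gives a rule for every symmetrizable $\g$, every dominant integral highest weight, and every diagram involution which exchanges no two adjacent nodes.

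The second problem goes back to Kac and Wakimoto \cite{KW88,KW90}. They showed that the tensor product of an admissible module of fractional level with an integrable module decomposes into admissible modules, and wrote the multiplicities as alternating sums. When the integrable factor has level one in type $A$, these are minimal model characters, and there are positive models using paths or multipartitions (see \cite{FB,BFS}). Higher levels have been studied for $\asl_2$ by Tartaglia and Pearce \cite{TP}. Theorem \ref{half} gives a positive rule for all admissible levels with denominator two, in all untwisted types, with no restriction on the integrable factor. As far as we know it is the first rule of this generality at a non-integral level. For $\asl_N$ with $N$ odd we also reach every denominator which is a power of two. We do not solve the problem for arbitrary denominators.

The two rules have the same proof. In each case the multiplicity is, up to sign, the trace of the operator which reverses a tensor product of three integrable modules, acting on a space of highest weight vectors. The middle module is chosen to suit the problem. Adding one node to the Dynkin diagram absorbs that module into an enveloping algebra, and the reversal becomes Kashiwara's involution, composed with the diagram involution. This map permutes the canonical basis, so its trace counts fixed points. We call the fixed points palindromes, and describe them as explicit sequences of integers.

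Several ingredients come from earlier work. Computing a trace by counting fixed points on a canonical basis is the method of Stembridge \cite{Ste}, and Hong and Shen \cite{HS} use a similar argument for diagram automorphisms. Kamnitzer and Tingley \cite{KT} relate Kashiwara's involution to the exchange of two tensor factors. Realizing tensor products by enlarging the diagram is a known device (see Li \cite{Li}), and our palindromes resemble the symmetric crystals of Enomoto and Kashiwara \cite{EK}. What we add is the middle factor, and the observation that suitable choices of it solve the two problems above.

There is also recent work at integer level. Manabe \cite{Man} and Welsh \cite{Wel} relate coset characters to colored multipartitions. Fei \cite{Fei} counts tensor product multiplicities for $\asl_n$ by lattice points, and refers to related work on branching to symmetric subgroups. Our theorems hold in finite type as well, but it is the infinite-dimensional cases which we claim as new.

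\section{Background}

This section fixes notation and states the published results used in Section \ref{palsec}. Standard facts about Kac--Moody algebras can be found in \cite{Kac}.

\subsection{Modules and characters}

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, and $\g$ the corresponding algebra over $\bc$. We write $E_i,F_i,H_i$ for the Chevalley generators, $\g'$ for the subalgebra they generate, and $W$ for the Weyl group. The simple roots $\alpha_i$ are linearly independent, and $\alpha_j(H_i)=a_{ij}$. Let $Q$ be the root lattice, $Q_+$ its non-negative part, and $\hgt$ the height function. Fix $\rho$ with $\rho(H_i)=1$ for all $i$. The numbers $\lambda(H_i)$ are the \emph{labels} of a weight $\lambda$.

Let $\n$ be the Lie algebra generated by the $F_i$, and $U$ its enveloping algebra. For $\Lambda$ dominant integral, the irreducible module of highest weight $\Lambda$ is
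\begin{equation}\label{pres}
V_\Lambda=U\Big/\sum_{i\in I} U F_i^{\Lambda(H_i)+1}
\end{equation}
(\cite{Kac}, Corollary 10.4). A vector of weight $\Lambda-\gamma$ has \emph{depth} $\gamma$, and depths add in tensor products. As a $\g'$ module graded by depth, $V_\Lambda$ depends only on the labels of $\Lambda$, so until Section \ref{halfsec} we specify weights by their labels. We use the normalized character
\[
\chi_\Lambda=\sum_{\gamma\in Q_+}\dim (V_\Lambda)_{\Lambda-\gamma}\,x^\gamma .
\]
Integrable modules in category $\mathcal O$ are completely reducible (\cite{Kac}, Theorem 10.7).

\subsection{Twining characters}

Throughout, $\omega$ is a permutation of $I$, possibly the identity, such that
\begin{equation}\label{omega}
\omega^2=1,\qquad a_{\omega i,\omega j}=a_{ij},\qquad a_{i,\omega i}=0\ \text{ whenever }\ \omega i\neq i.
\end{equation}
It acts on $\g'$, $U$, $Q$ and on labels by permuting indices. By \eqref{pres} it induces maps $\omega:V_\Lambda\to V_{\omega\Lambda}$ satisfying $\omega(Xv)=\omega(X)\omega(v)$ for $X\in\g'$. If $\xi$ is dominant integral and $\omega\xi=\xi$, the twining character is
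\[
\chi^\omega_\xi=\sum_{\gamma=\omega\gamma}\tr\big(\omega\,|\,(V_\xi)_{\xi-\gamma}\big)\,x^\gamma .
\]
It has constant term $1$. For each $\omega$-orbit $J\subset I$, define a map on the $\omega$-invariant elements of $Q$ by
\begin{equation}\label{refl}
r^\xi_J(\gamma)=\gamma+\sum_{j\in J}\big(\xi(H_j)+1-\gamma(H_j)\big)\alpha_j .
\end{equation}
This is the dot action of $\prod_{j\in J}s_j$ on $\xi-\gamma$, written in terms of depth. The following is Jantzen's twining formula, as extended to Kac--Moody algebras in \cite{FSS,FRR}. For $\omega=1$ it is the Weyl--Kac formula.

\begin{Theorem}\label{twine}
If $\gamma=r^\xi_{J_1}\cdots r^\xi_{J_k}(0)$, the sign $(-1)^k$ depends only on $\gamma$. Let $N^\omega_\xi$ be the sum of $(-1)^kx^\gamma$ over all distinct $\gamma$ of this form. Then $\chi^\omega_\xi=N^\omega_\xi/N^\omega_0$.
\end{Theorem}

\subsection{The crystal $B(\infty)$ and the canonical basis}\label{binf}

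We recall Kashiwara's realization of $B(\infty)$ by sequences (\cite{Kas93}, Section 2.2), in the form given in \cite{NZ}. Fix a sequence $\mathbf i=(i_1,i_2,\dots)$ containing each element of $I$ infinitely often. For a finitely supported sequence $\mathbf m=(m_1,m_2,\dots)$ of non-negative integers, set
\begin{equation}\label{eps}
\sigma_k(\mathbf m)=m_k+\sum_{l>k}a_{i_k i_l}m_l,\qquad
\varepsilon_i(\mathbf m)=\max_{k\,:\,i_k=i}\sigma_k(\mathbf m).
\end{equation}
The operator $f_i$ adds $1$ to $m_k$, where $k$ is the least index with $i_k=i$ at which this maximum is attained. Then $B(\infty)$ is the set of sequences which can be reached from the zero sequence $\mathbf 0$ using these operators. The weight of $\mathbf m$ is $-\sum_k m_k\alpha_{i_k}$. Kashiwara's involution on $B(\infty)$ preserves weights, and is given by
\begin{equation}\label{star}
\mathbf m^*=f_{i_1}^{m_1}f_{i_2}^{m_2}\cdots(\mathbf 0).
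\end{equation}
The involution $\omega$ acts on $B(\infty)$ by $\omega(f_{j_1}\cdots f_{j_r}\mathbf 0)=f_{\omega j_1}\cdots f_{\omega j_r}\mathbf 0$, and $\varepsilon_i(\omega b)=\varepsilon_{\omega i}(b)$.

We also write $*$ for the anti-automorphism of $U$ fixing each $F_i$. Specializing the canonical basis at $q=1$ gives the following (see \cite{Kas91}, Theorems 6 and 7; \cite{Kas93}, Theorem 2.1.1; and \cite{Lus}, Chapters 14 and 33).

\begin{Theorem}\label{canon}
There is a basis $\{G(b):b\in B(\infty)\}$ of $U$, with $G(b)$ of the same weight as $b$, such that:
\begin{enumerate}
\item $F_i^kU$ is spanned by those $G(b)$ with $\varepsilon_i(b)\geq k$.
\item $G(b)^*=G(b^*)$ and $\omega G(b)=G(\omega b)$.
\end{enumerate}
\end{Theorem}

\section{Palindromes}\label{palsec}

We now introduce the sets counted by both of our rules, and prove that their sizes are traces. The later sections use only Definition \ref{paldef} and Theorem \ref{trace}, apart from the examples, which use Lemma \ref{explicit}.

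\subsection{Adding a node}

Fix a dominant integral $\xi$ with $\omega\xi=\xi$. Choose positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. Replacing $d_i$ by $d_i+d_{\omega i}$ if necessary, we may assume $d_i=d_{\omega i}$. Extend $A$ to a matrix $\tilde A$ indexed by $I\sqcup\{\circ\}$ by setting
\[
a_{\circ\circ}=2,\qquad a_{i\circ}=-\xi(H_i),\qquad a_{\circ i}=-d_i\,\xi(H_i).
\]
This is a generalized Cartan matrix, symmetrized by taking $d_\circ=1$. Setting $\omega(\circ)=\circ$, condition \eqref{omega} holds for $\tilde A$. Objects attached to $\tilde A$ are marked with a tilde, while $Q$ still denotes the root lattice of $\g$.

\begin{Definition}\label{paldef}
A {\bf palindrome} of type $\xi$ and depth $\gamma\in Q$ is an element $b\in\tilde B(\infty)$ of weight $-\alpha_\circ-\gamma$ such that $b^*=\omega b$. For a dominant integral weight $\Lambda$ of $\g$, let $\Pal_\xi(\Lambda,\gamma)$ be the set of such palindromes which satisfy
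\[
\varepsilon_i(b)\leq\Lambda(H_i)\quad\text{for all } i\in I.
\]
No condition is placed on $\varepsilon_\circ(b)$.
\end{Definition}

These finite sets have an elementary description. Fix a sequence $\mathbf i$ in $I\sqcup\{\circ\}$ as in Section \ref{binf}.

\begin{Lemma}\label{explicit}
The palindromes of type $\xi$ and depth $\gamma$ are exactly the sequences $\mathbf m$ of non-negative integers such that $\sum_k m_k\alpha_{i_k}=\alpha_\circ+\gamma$ and
\begin{equation}\label{self}
f_{\omega i_1}^{m_1}f_{\omega i_2}^{m_2}f_{\omega i_3}^{m_3}\cdots(\mathbf 0)=\mathbf m.
\end{equation}
\end{Lemma}

\begin{proof}
A solution of \eqref{self} is reached from $\mathbf 0$, so it lies in $\tilde B(\infty)$. For $\mathbf m\in\tilde B(\infty)$, the left side of \eqref{self} is $\omega(\mathbf m^*)$ by \eqref{star}.
\end{proof}

\subsection{Reversing a triple tensor product}

Fix a dominant integral $\Lambda$, and set
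\[
M=V_\Lambda\otimes V_\xi\otimes V_{\omega\Lambda},\qquad
\tau(a\otimes v\otimes c)=\omega c\otimes\omega v\otimes\omega a.
\]
Then $\tau$ is an involution of $M$. It takes depth $\gamma$ to depth $\omega\gamma$, and satisfies $\tau(Xm)=\omega(X)\tau(m)$ for $X\in\g'$. In particular, it acts on $M/\n M$.

Write $\tilde\n_k$ and $\tilde U_k$ for the parts of $\tilde\n$ and $\tilde U$ of degree $k$ in $F_\circ$, so that $\tilde\n_0=\n$ and $\tilde U_0=U$. An element of $\tilde U_1$ has depth $\gamma$ if its weight is $-\alpha_\circ-\gamma$. Without the middle factor, the next lemma is the classical description of tensor product multiplicities from \cite{PRV} (see also \cite{Fei}, Proposition 1.1).

\begin{Lemma}\label{coinv}
There is a depth preserving isomorphism
\begin{equation}\label{quot}
M/\n M\;\cong\;\tilde U_1\Big/\sum_{i\in I}\Big(F_i^{\Lambda(H_i)+1}\,\tilde U_1+\tilde U_1\,F_i^{\Lambda(H_{\omega i})+1}\Big),
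\end{equation}
under which $\tau$ acts on elements of depth $\gamma$ by $X\mapsto(-1)^{\hgt\gamma}\,\omega(X^*)$.
\end{Lemma}

\begin{proof}
Under the adjoint action of $\g'$, the space $\tilde\n_1$ is generated by $F_\circ\neq0$. For $i\in I$ we have $[E_i,F_\circ]=0$ and $[H_i,F_\circ]=\xi(H_i)F_\circ$, and the Serre relations give $(\operatorname{ad}F_i)^{\xi(H_i)+1}F_\circ=0$. By \eqref{pres}, $\tilde\n_1$ is a non-zero graded quotient of $V_\xi$, so we may identify it with $V_\xi$. The two actions of $\omega$ agree, since both fix $F_\circ$.

Let $S$ be the antipode of $\tilde U$, that is, the anti-automorphism acting by $-1$ on $\tilde\n$. Let $\n$ act diagonally on $T=U\otimes\tilde\n_1\otimes U$, by left multiplication on the outer factors, and define
\[
\Phi:T\to\tilde U_1,\qquad \Phi(a\otimes v\otimes c)=S(a)\,v\,c.
\]
For $Y\in\n$,
\[
\Phi\big(Y\cdot(a\otimes v\otimes c)\big)=S(a)\big(-Yv+[Y,v]+vY\big)c=0,
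\]
so $\Phi$ factors through $T/\n T$. By induction on the degree of the first factor, $1\otimes\tilde\n_1\otimes U$ maps onto $T/\n T$. On this subspace $\Phi$ is the multiplication map $\tilde\n_1\otimes U\to\tilde U_1$, which is bijective by the Poincar\'e--Birkhoff--Witt theorem. Hence $\Phi$ induces an isomorphism $T/\n T\cong\tilde U_1$.

By \eqref{pres}, $M$ is the quotient of $T$ by the sum of the subspaces
\[
UF_i^{\Lambda(H_i)+1}\otimes\tilde\n_1\otimes U\quad\text{and}\quad U\otimes\tilde\n_1\otimes UF_i^{\Lambda(H_{\omega i})+1}.
\]
Their images under $\Phi$ are the subspaces in \eqref{quot}, which gives the isomorphism.

The formula defining $\tau$ also defines an involution of $T$ lifting $\tau$. Since $S^2=1$ and $S(v)=-v$,
\[
\Phi\tau(a\otimes v\otimes c)=\omega\big(S(c)\,v\,a\big)=-\omega S\big(S(a)\,v\,c\big).
\]
An element of $\tilde U_1$ of depth $\gamma$ is a combination of words of length $\hgt\gamma+1$ in the generators, and on such words $S$ acts as $(-1)^{\hgt\gamma+1}$ times $*$. The last claim follows.
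\end{proof}

Let $\Psi$ be the substitution $x^\beta\mapsto x^{\beta+\omega\beta}$, and write $\nu(\gamma)=\xi+\Lambda+\omega\Lambda-\gamma$.

\begin{Theorem}\label{trace}
The set $\Pal_\xi(\Lambda,\gamma)$ is empty unless $\gamma\in Q_+$, $\omega\gamma=\gamma$, and $\nu(\gamma)$ is dominant. Summing over these $\gamma$,
\begin{equation}\label{main}
\chi^\omega_\xi\cdot\Psi(\chi_\Lambda)=\sum_\gamma(-1)^{\hgt\gamma}\,\big|\Pal_\xi(\Lambda,\gamma)\big|\;x^\gamma\chi^\omega_{\nu(\gamma)}.
\end{equation}
\end{Theorem}

\begin{proof}
The depth of a palindrome lies in $Q_+$, and is $\omega$-invariant because $*$ preserves weights. Let $M[\gamma]$ be the part of $M$ of depth $\gamma$, and let $M^+[\gamma]\subset M[\gamma]$ be the subspace killed by every $E_i$. By complete reducibility,
\begin{equation}\label{decomp}
M=\bigoplus_\gamma U\cdot M^+[\gamma],\qquad U\cdot M^+[\gamma]\cong V_{\nu(\gamma)}\otimes M^+[\gamma],
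\end{equation}
where $M^+[\gamma]=0$ unless $\nu(\gamma)$ is dominant. Thus the projection from $\bigoplus_\gamma M^+[\gamma]$ to $M/\n M$ is an isomorphism. It commutes with $\tau$.

By Lemma \ref{coinv} and Theorem \ref{canon}, applied to $\tilde A$, the space $M^+[\gamma]$ therefore has a basis indexed by those $b\in\tilde B(\infty)$ of weight $-\alpha_\circ-\gamma$ such that
\begin{equation}\label{two}
\varepsilon_i(b)\leq\Lambda(H_i)\quad\text{and}\quad\varepsilon_i(b^*)\leq\Lambda(H_{\omega i})\qquad\text{for all }i\in I.
\end{equation}
If $\omega\gamma=\gamma$, then $(-1)^{\hgt\gamma}\tau$ permutes this basis by $b\mapsto\omega(b^*)$. The fixed points are the palindromes satisfying \eqref{two}. For a palindrome $\varepsilon_i(b^*)=\varepsilon_{\omega i}(b)$, so the second family of inequalities repeats the first. Hence the set of fixed points is $\Pal_\xi(\Lambda,\gamma)$. This proves the first statement, and shows that
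\begin{equation}\label{fix}
\tr\big(\tau\,|\,M^+[\gamma]\big)=(-1)^{\hgt\gamma}\,\big|\Pal_\xi(\Lambda,\gamma)\big|.
\end{equation}

We now compute $Z=\sum_{\gamma=\omega\gamma}\tr(\tau\,|\,M[\gamma])\,x^\gamma$ in two ways. Choose a basis $\{a_k\}$ of $V_\Lambda$, with $a_k$ of depth $\beta_k$. Then
\[
\tau(a_k\otimes v\otimes\omega a_l)=a_l\otimes\omega v\otimes\omega a_k.
\]
Only $k=l$ contributes to the trace, so $Z=\sum_k x^{\beta_k+\omega\beta_k}\chi^\omega_\xi$. This is the left side of \eqref{main}.

On the other hand, $\tau$ exchanges the summands of \eqref{decomp} indexed by $\gamma$ and $\omega\gamma$, so only those with $\omega\gamma=\gamma$ contribute. On such a summand $\tau(Xm)=\omega(X)\tau(m)$ for $X\in U$ and $m\in M^+[\gamma]$, so $\tau$ acts as $\omega\otimes\tau$. Its contribution is $\tr(\tau\,|\,M^+[\gamma])\,x^\gamma\chi^\omega_{\nu(\gamma)}$. By \eqref{fix}, $Z$ is also the right side of \eqref{main}.
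\end{proof}

\begin{Comment}
If $\omega=1$ and $\xi=0$, then \eqref{main} computes the difference between the symmetric and exterior squares of $V_\Lambda$. In finite type $A$ these coefficients are counted by the domino tableaux of Carr\'e and Leclerc \cite{CL}.
\end{Comment}

\section{Branching to a folded subalgebra}

The series $\chi^\omega_\xi$ are not in general characters of the folded algebra, since the roots at the fixed nodes have the wrong length. In this section we correct for this by taking $\xi$ to have odd labels at those nodes.

\subsection{The folded algebra}

Let $\bar I$ be the set of $\omega$-orbits in $I$. For $J\in\bar I$ set $E_J=\sum_{j\in J}E_j$, and define $F_J$ and $H_J$ in the same way. For $J,K\in\bar I$ let
\[
\bar a_{JK}=\sum_{j\in J}a_{jk},\qquad k\in K.
\]
By \eqref{omega} this is independent of $k$, and is a generalized Cartan matrix. It is symmetrized by the numbers $d_j/|J|$. Let $\kk$ be the corresponding Kac--Moody algebra. Objects attached to $\kk$ are marked with a bar.

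The elements $E_J,F_J,H_J$ satisfy the Chevalley relations of $\kk$. Each $E_J$ and $F_J$ is a sum of commuting elements which act locally nilpotently on integrable modules, including the adjoint module. The Serre relations then follow from the representation theory of $\mathfrak{sl}_2$, so we have a homomorphism $\kk'\to\g'$.

Let $\pi:Q\to\bar Q$ send $\alpha_j$ to $\bar\alpha_J$ for $j\in J$. Using $\pi$, we grade $V_\Lambda$ by $\bar Q_+$. It then becomes an integrable $\kk$ module in category $\mathcal O$, whose top weight $\bar\Lambda$ has labels $\sum_{j\in J}\Lambda(H_j)$. It costs nothing to include an extra tensor factor. So for a dominant integral weight $\lambda$ of $\kk$, define $m_{\lambda,\Lambda}(\beta)$ by
\begin{equation}\label{restr}
\bar V_\lambda\otimes V_\Lambda\cong\bigoplus_{\beta\in\bar Q_+}\bar V_{\lambda+\bar\Lambda-\beta}^{\;\oplus\, m_{\lambda,\Lambda}(\beta)},
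\end{equation}
where the summand indexed by $\beta$ is generated at depth $\beta$. Taking $\lambda=0$ gives the restriction of $V_\Lambda$.

\subsection{The rule}

Define an injective homomorphism $\iota:\bar Q\to Q$, and labels $\xi_\lambda$ for any integral weight $\lambda$ of $\kk$, by
\[
\iota(\bar\alpha_J)=\alpha_j+\alpha_{\omega j},\qquad
\xi_\lambda(H_j)=\begin{cases}\lambda(H_J)&\text{if }\omega j\neq j,\\ 2\lambda(H_J)+1&\text{if }\omega j=j,\end{cases}
\]
where $j\in J$. For $\lambda=0$, the node $\circ$ is thus joined to exactly the fixed nodes of $\omega$.

\begin{Theorem}\label{fold}
For all dominant integral weights $\Lambda$ of $\g$ and $\lambda$ of $\kk$, and all $\beta\in\bar Q_+$,
\[
m_{\lambda,\Lambda}(\beta)=\big|\Pal_{\xi_\lambda}(\Lambda,\iota\beta)\big|.
\]
\end{Theorem}

\begin{proof}
Put $c_J=2/|J|$. For $j\in J$ and $\beta\in\bar Q$, the definitions give
\begin{equation}\label{scale}
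\begin{aligned}
\xi_\lambda(H_j)+1&=c_J\big(\lambda(H_J)+1\big), & (\iota\beta)(H_j)&=c_J\,\beta(H_J),\\
(\Lambda+\omega\Lambda)(H_j)&=c_J\,\bar\Lambda(H_J), & \iota(\bar\alpha_J)&=c_J\textstyle\sum_{i\in J}\alpha_i.
\end{aligned}
\end{equation}
Substituting these into \eqref{refl},
\[
r^{\xi_\lambda}_J(\iota\beta)=\iota\Big(\beta+\big(\lambda(H_J)+1-\beta(H_J)\big)\bar\alpha_J\Big).
\]
So $\iota$ carries the maps \eqref{refl} for $\kk$, taken with the trivial involution, to the maps \eqref{refl} for $\g$ and $\omega$. Letting $\iota$ and $\pi$ act on exponents, it follows that $N^\omega_{\xi_\lambda}=\iota(\bar N_\lambda)$, where $\bar N_\lambda$ is the Weyl--Kac numerator for $\kk$. By Theorem \ref{twine},
\begin{equation}\label{D}
\chi^\omega_{\xi_\lambda}=D\cdot\iota(\bar\chi_\lambda),\qquad\text{where }D=\iota(\bar N_0)/N^\omega_0.
\end{equation}
The series $D$ does not depend on $\lambda$.

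Taking characters in \eqref{restr} gives
\[
\bar\chi_\lambda\cdot\pi(\chi_\Lambda)=\sum_\beta m_{\lambda,\Lambda}(\beta)\,x^\beta\,\bar\chi_{\lambda+\bar\Lambda-\beta}.
\]
Apply $\iota$, multiply by $D$, and use \eqref{D}. We have $\iota\pi=\Psi$, and by \eqref{scale} the labels $\xi_{\lambda+\bar\Lambda-\beta}$ are those of $\nu(\iota\beta)=\xi_\lambda+\Lambda+\omega\Lambda-\iota\beta$. Hence
\[
\chi^\omega_{\xi_\lambda}\cdot\Psi(\chi_\Lambda)=\sum_\beta m_{\lambda,\Lambda}(\beta)\,x^{\iota\beta}\,\chi^\omega_{\nu(\iota\beta)}.
\]
Each series $x^\gamma\chi^\omega_{\nu(\gamma)}$ is $x^\gamma$ plus terms of greater height, so an expansion in these series is unique. Since $\hgt(\iota\beta)$ is even, the result follows by comparing with Theorem \ref{trace}.
\end{proof}

Among affine algebras, Theorem \ref{fold} applies at every level to each of the following pairs $(\g,\kk)$:
\[
\begin{gathered}
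(A_{2n-1}^{(1)},C_n^{(1)}),\quad (A_{2n-1}^{(1)},A_{n-1}^{(1)}),\quad (D_{n+1}^{(1)},B_n^{(1)}),\quad (D_{n+2}^{(1)},D_{n+1}^{(2)}),\\
(D_{2n}^{(1)},A_{2n-1}^{(2)}),\quad (E_6^{(1)},F_4^{(1)}),\quad (E_7^{(1)},E_6^{(2)}).
\end{gathered}
\]

For example, take $\g=\asl_4$, with $\omega$ exchanging nodes $1$ and $3$, and take $\lambda=0$. Then $\kk=\asp_4$, and $\circ$ is joined to $0$ and $2$ by simple edges. Let $\mathbf i$ repeat the word $(2,1,3,\circ,0)$. The sequence $\mathbf m=(1,1,1,1,0,1,0,\dots)$ equals $f_2f_3f_1f_\circ f_2(\mathbf 0)$, so it is a palindrome. By \eqref{eps} it has $\varepsilon_2=1$ and $\varepsilon_0=\varepsilon_1=\varepsilon_3=0$. It therefore contributes a summand of depth $\pi(\alpha_1+\alpha_2)$ exactly when $\Lambda(H_2)\geq1$. For the fundamental weight $\Lambda_2$, this summand is generated by the $\mathfrak{sp}_4$ invariant in $\bigwedge^2\bc^4$.

\begin{Comment}
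Suppose $\g=\kk\oplus\kk$, $\omega$ exchanges the two copies, and $\lambda=0$. Then palindromes correspond to pairs $(b,b^*)$ with $b$ in the crystal $B(\infty)$ of $\kk$. Theorem \ref{fold} reduces to the usual rule for $\bar V_{\Lambda'}\otimes\bar V_{\Lambda''}$, with conditions $\varepsilon_i(b)\leq\Lambda'(H_i)$ and $\varepsilon_i(b^*)\leq\Lambda''(H_i)$.
\end{Comment}

\section{Tensor products at half-integer level}\label{halfsec}

For the rest of the paper $\omega=1$, so a palindrome is a fixed point of Kashiwara's involution. We first recall the alternating formula for the multiplicities, then prove the positive rule, and then check that it applies to admissible modules. Weights are now elements of the dual Cartan subalgebra, and $\ch$ is the usual formal character.

\subsection{Regular dominant weights}

For a weight $\lambda$ with rational labels, let $\Delta_\lambda$ be the set of real roots $\alpha$ with $\lambda(\alpha^\vee)\in\bz$. Let $\Delta^+_\lambda$ be its positive part, and $W_\lambda$ the group generated by the corresponding reflections. These do not change if an integral weight is added to $\lambda$.

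Call $\lambda$ \emph{regular dominant} if $(\lambda+\rho)(\alpha^\vee)>0$ for every $\alpha\in\Delta_\lambda^+$, and for all but finitely many of the other positive real roots. In that case the $W$-orbit of $\lambda+\rho$ contains a unique weight with all labels positive (\cite{Kac}, Proposition 3.12), which we denote by $\lambda^+$. By (\cite{KW88}, Theorem 1), the irreducible module $L(\lambda)$ of highest weight $\lambda$ satisfies
\begin{equation}\label{KW}
R\cdot\ch L(\lambda)=\sum_{w\in W_\lambda}\sgn(w)\,e^{w(\lambda+\rho)},\qquad R=\sum_{w\in W}\sgn(w)\,e^{w\rho}.
\end{equation}

The next lemma is the formula of Kac and Wakimoto \cite{KW90}. We include the short argument, since we state it for general $\g$.

\begin{Lemma}\label{alt}
Let $\lambda$ be regular dominant and $\Lambda$ dominant integral. Then
\[
\ch L(\lambda)\cdot\ch V_\Lambda=\sum_\mu c^\mu_{\lambda,\Lambda}\,\ch L(\mu),
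\]
where $\mu$ runs over the regular dominant weights in $\lambda+\Lambda+Q$, and
\begin{equation}\label{altsum}
c^\mu_{\lambda,\Lambda}=\sum_{w\in W_\lambda}\sgn(w)\dim(V_\Lambda)_{\mu+\rho-w(\lambda+\rho)}.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{KW}, the series $R\cdot\ch L(\lambda)\cdot\ch V_\Lambda$ is anti-invariant under $W_\lambda$. Each exponent which occurs is the sum of a conjugate of $\lambda+\rho$ and a weight of $V_\Lambda$. Both are negative on only finitely many positive real coroots, so the same is true of the exponent. By anti-invariance, the exponent vanishes on no coroot of $\Delta_\lambda$.

Now $W_\lambda$ is a Coxeter group with positive system $\Delta_\lambda^+$ (see \cite{MP}, Section 5.7). So the $W_\lambda$-orbit of the exponent is free, and contains exactly one element $\mu+\rho$ with $\mu$ regular dominant. The coefficient of $e^{\mu+\rho}$ is \eqref{altsum}. Since $W_\mu=W_\lambda$, applying \eqref{KW} to each $\mu$ finishes the proof.
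\end{proof}

\begin{Definition}\label{halfdef}
A regular dominant weight $\lambda$ is {\bf half-dominant} if:
\begin{enumerate}
\item\label{h1} $2\lambda$ is integral.
\item\label{h2} Every $w\in W$ with $w\lambda-\lambda\in Q$ lies in $W_\lambda$.
\end{enumerate}
\end{Definition}

Condition (\ref{h2}) is preserved by the action of $W$ and by adding integral weights. It holds for every weight in finite type (\cite{Hum}, Section 3.4). Lemma \ref{adm} below verifies it for admissible modules.

\subsection{The rule}

If $\lambda$ is half-dominant, then $2\lambda^+-\rho$ is dominant integral. We take this as the highest weight of the middle factor.

\begin{Theorem}\label{half}
Let $\lambda$ be half-dominant, let $\Lambda$ be dominant integral, and let $\mu\in\lambda+\Lambda+Q$ be regular dominant. Then the multiplicity of $L(\mu)$ in $L(\lambda)\otimes V_\Lambda$ is
\[
c^\mu_{\lambda,\Lambda}=\big|\Pal_\xi(\Lambda,\gamma)\big|,\qquad\text{where}\quad \xi=2\lambda^+-\rho,\quad \gamma=2(\lambda^++\Lambda-\mu^+).
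\]
\end{Theorem}

\begin{proof}
Choose $g\in W$ with $g(\mu+\rho)=\mu^+$, and set $y=g(\lambda+\rho)$. Then $\mu^+-y=g(\mu-\lambda)$ lies in $\Lambda+Q$. Since weight multiplicities are $W$-invariant, \eqref{altsum} becomes
\[
c^\mu_{\lambda,\Lambda}=\sum_{w\in W_y}\sgn(w)\dim(V_\Lambda)_{\mu^+-wy}.
\]
If $w\in W$ and $\mu^+-wy$ is a weight of $V_\Lambda$, then $wy-y\in Q$, and so $w\in W_y$ by Definition \ref{halfdef}(\ref{h2}). We may therefore extend the sum to all of $W$. Writing $y=v\lambda^+$ with $v\in W$, we obtain
\begin{equation}\label{full}
c^\mu_{\lambda,\Lambda}=\sgn(v)\sum_{w\in W}\sgn(w)\dim(V_\Lambda)_{\mu^+-w\lambda^+}.
\end{equation}

Next we show that $\gamma\in Q$ and $\sgn(v)=(-1)^{\hgt\gamma}$. For $\alpha\in\Delta^+_\lambda=\Delta^+_\mu$ we have $\mu^+(g\alpha^\vee)=(\mu+\rho)(\alpha^\vee)>0$, so $g\alpha$ is positive. Thus $g\Delta_\lambda^+=\Delta_y^+$, and $y$ is positive on the coroots of $\Delta_y^+$.

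Take a reduced expression $v=s_{j_r}\cdots s_{j_1}$, and let $\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$. Then
\[
\lambda^+-y=\sum_{k=1}^r\lambda^+(\beta_k^\vee)\,\alpha_{j_k}.
\]
Both $\beta_k$ and $-v\beta_k$ are positive roots, and $y(-v\beta_k^\vee)=-\lambda^+(\beta_k^\vee)<0$. So $-v\beta_k$ is not in $\Delta_y^+$, which means that $2\lambda^+(\beta_k^\vee)$ is an odd integer. Hence $2(\lambda^+-y)$ lies in $Q$, and its height has the same parity as $r$. The claim follows, since $\gamma-2(\lambda^+-y)=2(y+\Lambda-\mu^+)\in2Q$.

Finally, set $x^\beta=e^{-\beta}$ in \eqref{main}, and multiply by $R\,e^{\xi+2\Lambda}$. Since $\xi+\rho=2\lambda^+$, the Weyl--Kac formula gives
\begin{multline*}
\sum_{w\in W}\sgn(w)\,e^{2w\lambda^+}\cdot\sum_\eta\dim(V_\Lambda)_\eta\,e^{2\eta}\\
=\sum_{\gamma'}(-1)^{\hgt\gamma'}\big|\Pal_\xi(\Lambda,\gamma')\big|\sum_{w\in W}\sgn(w)\,e^{w(2\lambda^++2\Lambda-\gamma')}.
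\end{multline*}
Compare coefficients of $e^{2\mu^+}$. On the left we get the sum in \eqref{full}. On the right, $2\mu^+$ and all the weights $2\lambda^++2\Lambda-\gamma'$ which occur have positive labels, so only $w=1$ and $\gamma'=\gamma$ can contribute. The coefficient is therefore $(-1)^{\hgt\gamma}|\Pal_\xi(\Lambda,\gamma)|$. The two signs cancel in \eqref{full}.
\end{proof}

Letting $\Lambda$ grow, we find that palindromes also count the weight spaces of $L(\lambda)$.

\begin{Corollary}\label{char}
Let $\lambda$ be half-dominant and $\beta\in Q_+$. Then $\dim L(\lambda)_{\lambda-\beta}$ is the number of palindromes of type $2\lambda^+-\rho$ and depth $2(\lambda^+-\lambda-\rho+\beta)$.
\end{Corollary}

\begin{proof}
Set $\mu=\lambda+\Lambda-\beta$, with all labels of $\Lambda$ large. Then $\mu^+=\mu+\rho$, so $\gamma$ in Theorem \ref{half} is the stated depth, and the inequalities in Definition \ref{paldef} hold automatically. Since $\lambda+\rho-w(\lambda+\rho)\in Q_+$ for $w\in W_\lambda$, the sum \eqref{altsum} involves only depths of height at most $\hgt\beta$. At these depths $V_\Lambda$ agrees with $U$ by \eqref{pres}. Since $\ch U=e^\rho/R$, comparison with \eqref{KW} gives $c^\mu_{\lambda,\Lambda}=\dim L(\lambda)_{\lambda-\beta}$.
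\end{proof}

\subsection{Admissible modules}

Let $\g$ be untwisted affine, with affine node $0$, null root $\delta$, canonical central element $K$ and dual Coxeter number $h^\vee$. Let $k$ be an admissible level in the sense of \cite{KW88}, so that $k+h^\vee$ is a positive rational number. By an \emph{admissible module} of level $k$ we mean a module $L(\lambda)$, where $\lambda$ is regular dominant of level $k$, and $\Delta_\lambda$ is conjugate to $\Delta_{k\Lambda_0}$ under the extended affine Weyl group. By Arakawa's theorem \cite{Ara}, these are exactly the irreducible highest weight modules of the simple affine vertex algebra of level $k$. The series $\sum_m c^{\mu-m\delta}_{\lambda,\Lambda}q^m$ are the Kac--Wakimoto branching functions, up to a power of $q$.

\begin{Lemma}\label{adm}
If $L(\lambda)$ is an admissible module of level $k\in\frac12+\bz$, then $\lambda$ is half-dominant.
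\end{Lemma}

\begin{proof}
The extended affine Weyl group normalizes $W$, and preserves $Q$, the real roots and the integral weights. So in checking conditions (\ref{h1}) and (\ref{h2}) we may assume that $\Delta_\lambda=\Delta_{k\Lambda_0}$. Then $\lambda(H_i)\in\bz$ for $i\neq0$, and $\lambda(H_0)\in k+\bz$. This gives (\ref{h1}).

The elements $w$ with $w\lambda-\lambda\in Q$ form a group containing $W_\lambda$, and $W_\lambda$ contains the finite Weyl group. It is therefore enough to check (\ref{h2}) for a translation $t_\eta$, where $\eta=\sum_{i\neq0}n_iH_i$. Normalize the invariant form so that long roots have square length $2$, and let $r_i=2/(\alpha_i,\alpha_i)$. Then
\[
t_\eta\lambda-\lambda\equiv\sum_{i\neq0}k\,n_ir_i\,\alpha_i\pmod{\bc\delta}.
\]
If $t_\eta\lambda-\lambda\in Q$, each $kn_ir_i$ is an integer. The coroot of $\alpha_i+n_i\delta$ is $H_i+n_ir_iK$, so this root lies in $\Delta_\lambda$, as does $\alpha_i$. The product of the two reflections is $t_{\pm n_iH_i}$. Hence $t_\eta\in W_\lambda$.
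\end{proof}

Thus Theorem \ref{half} and Corollary \ref{char} apply to every admissible module whose level has denominator two.

For example, take $\g=\asl_2$ and $\lambda=-\frac12\Lambda_0$. Then $\lambda^+=\lambda+\rho$, and $\xi$ has labels $(0,1)$. So $\circ$ is joined to node $1$ by a simple edge, and $\tilde A$ is hyperbolic of rank three. Since $\dim L(\lambda)_{\lambda-\delta}=1$, there is exactly one palindrome of depth $2\delta$. If $\mathbf i$ repeats the word $(1,0,\circ)$, it is
\[
(1,2,1,1,0,\dots)=f_1f_0^2f_\circ f_1(\mathbf 0),
\]
which has $\varepsilon_0=0$ and $\varepsilon_1=1$. Hence $L(\lambda+\Lambda-\delta)$ occurs once in $L(\lambda)\otimes V_\Lambda$ if $\Lambda(H_1)\geq1$, and otherwise does not occur. This agrees with \eqref{altsum}, which here reads $\dim(V_\Lambda)_{\Lambda-\delta}-\dim(V_\Lambda)_{\Lambda-\alpha_0}$.

\subsection{Relation to winding subalgebras}

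Let $\g=\asl_N$. The winding subalgebra $\g_u$ is spanned by $\mathfrak{sl}_N\otimes\bc[t^u,t^{-u}]$ and the Cartan subalgebra. It is isomorphic to $\g$, and $V_\Lambda$ is a direct sum of integrable highest weight $\g_u$ modules \cite{KW90}. We write $V^{(u)}_\eta$ for these modules, and $\rho_u$ for a Weyl vector of $\g_u$.

Suppose that $\lambda$ is regular dominant, that $\lambda(H_i)\in\bz$ for $i\neq0$, and that the level of $\lambda$ has denominator $u$. Then $\Delta_\lambda$ is the set of real roots of $\g_u$. As observed in \cite{KW90}, the Weyl--Kac formula for $\g_u$ turns \eqref{altsum} into
\begin{equation}\label{wind}
c^\mu_{\lambda,\Lambda}=\big[V^{(u)}_{\lambda+\rho-\rho_u}\otimes V_\Lambda:V^{(u)}_{\mu+\rho-\rho_u}\big].
\end{equation}

\begin{Corollary}\label{dyadic}
Let $N$ be odd and $u=2^s$. Each multiplicity in the restriction of $V_\Lambda$ to $\g_u$ is a sum of products of $s$ of the counts in Theorem \ref{half}. Each multiplicity \eqref{wind} is a sum of products of $s$ such counts and one tensor product multiplicity for integrable modules.
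\end{Corollary}

\begin{proof}
We may take $\rho_2=\rho-\frac N2\Lambda_0$. Since $N$ is odd, $L(-\frac N2\Lambda_0)$ is an admissible module whose level has denominator two. For this highest weight the first tensor factor in \eqref{wind} is trivial, so Theorem \ref{half} gives the restriction from $\g$ to $\g_2$. Each inclusion in the chain $\g\supset\g_2\supset\g_4\supset\cdots\supset\g_u$ is isomorphic to the first, and restricting in stages proves the first statement. For the second, restrict $V_\Lambda$ to $\g_u$ in \eqref{wind}, and tensor each summand with $V^{(u)}_{\lambda+\rho-\rho_u}$.
\end{proof}

Together with the usual crystal rule for the last factor, this is again a formula without cancellation.

\section{Questions}

Our method depends on having a symmetry of order two. The first two questions concern cases which it leaves open.

\begin{Question}
Is there a positive rule at admissible levels with an arbitrary denominator $u$?
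\end{Question}

The sum \eqref{full} is then the trace of a $u$-cycle on the highest weight vectors of $V_\xi\otimes V_\Lambda^{\otimes u}$, with $\xi=u\lambda^+-\rho$. For $u\geq3$ this cycle is not the reversal of any ordering of the factors, and we do not know a natural basis which it permutes.

\begin{Question}
Can Theorem \ref{fold} be extended to diagram automorphisms of higher order, or to involutions which exchange adjacent nodes?
\end{Question}

This would cover, for instance, $G_2^{(1)}\subset D_4^{(1)}$ and $A_{2n}^{(2)}\subset A_{2n}^{(1)}$.

\begin{Question}
Does $L(\lambda)$ have a natural basis indexed by the palindromes in Corollary \ref{char}?
\end{Question}

Our proof compares characters, and produces no vectors in $L(\lambda)$. One may hope for a basis which is compatible with tensor products, and so explains Theorem \ref{half} in the way that the canonical basis explains the Littlewood--Richardson rule.

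\end{document}
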